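\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\sE}{\mathsf{E}}
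\newcommand{\sO}{\mathsf{O}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Gradings on exceptional simple real Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B70; Secondary 17B25, 17B40}
\keywords{Graded algebra, fine grading, exceptional Lie algebra, real form, classification}

\begin{abstract}
We classify up to isomorphism, in terms of root data, the gradings by any abelian group $G$ on any semisimple real Lie algebra. For the real forms of $E_6$, $E_7$ and $E_8$, we list all fine gradings up to equivalence. We deduce an explicit isomorphism criterion for $G$-gradings on the exceptional algebras, which applies to every $G$, provided in type $E_7$ that $G$ does not contain $\ZZ_4^2$.
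\end{abstract}

\maketitle

\section{Introduction}

A \emph{$G$-grading} on a Lie algebra $\cL$ is a direct sum decomposition $\Gamma:\cL=\bigoplus_{g\in G}\cL_g$, indexed by a group $G$, with $[\cL_g,\cL_h]\subseteq\cL_{gh}$. Its \emph{support} consists of those $g$ for which $\cL_g\ne0$. All our algebras are finite-dimensional and all grading groups are abelian. Two gradings are \emph{isomorphic} if some automorphism matches their components of equal degree, and \emph{equivalent} if some automorphism matches their components in any order. A grading without proper refinements is \emph{fine}. If $\Gamma$ is realized by its universal group $U$, its coarsenings are the gradings ${}^\alpha\Gamma$ induced by homomorphisms $\alpha:U\to G$. We refer to \cite{EK13} for these notions.

Over $\CC$, the fine gradings on all simple Lie algebras are known; see \cite{EK13,DV16,DE17,Yu16} and the survey \cite{DE16}. The $G$-gradings are known up to isomorphism outside type $E$. For type $E$, a method was proposed in \cite{EK23} and a first family of cases was settled in \cite{DEK}.

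Over $\RR$, Bahturin, Kochetov and Rodrigo-Escudero \cite{BKR} classified the $G$-gradings on the classical central simple Lie algebras other than $D_4$. Types $D_4$ and $G_2$ were added in \cite{EK18}. Fine gradings were classified in \cite{EKR} for the classical types and in \cite{CDM} for $G_2$ and $F_4$. In type $E$, the papers \cite{DG16,DG18} study which fine gradings on the complex algebra $\fe_6$ descend to two of its real forms. As far as we know, the fine gradings have not been classified on any noncompact real form of type $E$, and the isomorphism problem has been open for the real forms of $F_4$, $E_6$, $E_7$ and $E_8$.

Here we remove the restriction to classical algebras. There are three main results.
\begin{itemize}
\item The $G$-gradings on all real forms of any semisimple complex Lie algebra are parametrized, up to isomorphism, by the orbits of the automorphism group of its root system on an explicit set (Theorem \ref{th:root}).
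\item A fine grading on an exceptional central simple real Lie algebra has fine complexification, and the equivalence classes of such gradings are given by Table \ref{tab} (Theorem \ref{th:fine}). In order of increasing signature, the real forms of $E_6$ have $2,4,7,10,10$ classes, those of $E_7$ have $2,9,13,18$, and those of $E_8$ have $2,8,15$.
\item The $G$-gradings on these algebras are classified by multiplicity and signature functions, supplemented in some cases by one further invariant (Theorem \ref{th:iso}). This criterion omits one family, in type $E_7$ with $G\supseteq\ZZ_4^2$, for which we only have Theorem \ref{th:root}.
\end{itemize}
One entry of the table disagrees with \cite{DG18}; see Remark \ref{rem:DG}.

The exceptional algebras have no associative model of the kind used in \cite{BKR}, so we work in the compact automorphism group. There, a real grading is an abelian subgroup together with an involution that inverts it. This translation is standard, and the use of compact groups for real gradings is suggested in \cite{Yu12}. Two deep results are quoted: the complex classification of fine gradings, in Sections \ref{se:fine} and \ref{se:iso}, and a theorem of Yu \cite{Yu13} on elementary abelian $2$-subgroups, in Section \ref{se:iso}.

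The paper is organized as follows. Section \ref{se:prelim} sets up the translation and shows that fineness of a real grading depends only on its complexification. Section \ref{se:root} treats arbitrary semisimple algebras. Section \ref{se:fine} determines the fine gradings on the exceptional algebras, one family at a time, and Section \ref{se:iso} compares their coarsenings.

As in \cite{BKR}, $G_{[2]}$ and $G^{[2]}$ denote the kernel and the image of $g\mapsto g^2$. We write $\TT$ for the unit circle, $\widehat{G}=\mathrm{Hom}(G,\TT)$ for the dual group, $H^\circ$ for an identity component, and $V^H$ for a fixed subspace. The identity counts as an involution.

\section{Involutions and gradings on semisimple real Lie algebras}\label{se:prelim}

\subsection{Passing to the compact form}

Fix a semisimple complex Lie algebra $\fg$ and a compact real form $\fu$ with conjugation $\tau$. Put $A=\Aut(\fu)\subseteq\Aut(\fg)$, and let $C(H)$ denote the centralizer of $H$ in $A$. Isomorphic gradings have the same support, so we may assume that $G$ is finitely generated. Let
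\[
X=\widehat{G},\qquad D=X\rtimes\langle\iota\rangle,
\]
where $\iota$ has order $2$ and inverts $X$.

A continuous homomorphism $\rho:D\to A$ defines a grading on $\fg$, in which $\rho(\chi)$ acts on $\fg_g$ as $\chi(g)$. Put $\theta=\rho(\iota)$. Both $\theta$ and $\tau$ interchange $\fg_g$ and $\fg_{g^{-1}}$. Hence $\cL=\fg^{\theta\tau}$ is a $G$-graded real form of $\fg$, with Cartan involution $\theta$.

\begin{proposition}\label{pr:dict}
This construction gives a bijection between the $A$-conjugacy classes of homomorphisms $D\to A$ and the isomorphism classes of $G$-graded real forms of $\fg$. The equivalence classes of fine gradings on real forms of $\fg$ correspond to the conjugacy classes of pairs $(H,\theta)$, where $\theta\in A$ is an involution and $H$ is maximal among the closed subgroups of $A$ inverted by $\theta$. The universal group is then $\widehat{H}$.
\end{proposition}

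\begin{proof}
Let $\tilde{A}$ be the group of linear and antilinear automorphisms of $\fg$. A conjugation preserves the components of a grading if and only if it inverts the action of $X$. So a $G$-graded real form is the same as a homomorphism $D\to\tilde{A}$ that is linear on $X$ and antilinear on $\iota$, and isomorphism means conjugacy under $\Aut(\fg)$.

Consider the polar decomposition $\tilde{A}=(A\times\langle\tau\rangle)\exp(i\ad\fu)$. Any compact subgroup is conjugated into the first factor by an element of the second. By uniqueness of the decomposition, if $p\in\exp(i\ad\fu)$ conjugates an element of $A\times\langle\tau\rangle$ into $A\times\langle\tau\rangle$, then $p$ commutes with that element. These two facts give the first assertion.

The automorphisms that act on each component of a grading by a scalar in $\TT$ form the dual of its universal group, and proper refinements correspond to proper enlargements of this group. So fine gradings correspond to the maximal ones among the compact subgroups of $\Aut(\fg)$ inverted by $\theta\tau$. Suppose that $H\subseteq A$ lies in such a subgroup $H'$. An element $p$ that conjugates $H'$ and $\theta\tau$ into $A\times\langle\tau\rangle$ commutes with $H$ and $\theta\tau$. Hence maximality can be tested inside $A$.
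\end{proof}

\subsection{Multiplicity and signature functions}

The \emph{multiplicity function} of a grading is $\kappa(g)=\dim\cL_g$. Its \emph{signature function} is $\sigma(g)=\tr(\theta|\fg_g)$, for $g\in G_{[2]}$; this is the signature of minus the Killing form on $\cL_g$. For $\chi\in X$ we have
\begin{equation}\label{eq:trace}
\tr\rho(\chi)=\sum_{g\in G}\kappa(g)\chi(g),\qquad
\tr\big(\theta\rho(\chi)\big)=\sum_{g\in G_{[2]}}\sigma(g)\chi(g).
\end{equation}
Thus $(\kappa,\sigma)$ carries the same information as the character of $D$ on $\fg$. The next lemma is immediate from \eqref{eq:trace} and the orthogonality of characters. Its first part is essentially the signature bound of \cite{DG16}.

\begin{lemma}\label{le:trace}
Let $H$ be a closed subgroup inverted by an involution $\theta$, and give $\fg$ the corresponding $\widehat{H}$-grading.
\begin{enumerate}
\item[(a)] For $h\in H$, the trace of $\theta h$ on $\fg$ equals its trace on $\fg^{H^{[2]}}$.
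\item[(b)] The mean of $\tr(\theta h)$ over a closed subgroup $H'\subseteq H$ is $\tr(\theta|\fg^{H'})$.
\item[(c)] The mean of $\tr(\theta h)^2$ over $H$ is $\sum_g\sigma(g)^2$.\qed
\end{enumerate}
\end{lemma}

\subsection{Reversible subgroups}

Call a closed subgroup of $A$ \emph{reversible} if some involution inverts it. Such a subgroup is abelian.

\begin{lemma}\label{le:key}
If $H$ is maximal among the closed subgroups inverted by an involution $\theta$, then $H$ is maximal among all reversible subgroups.
\end{lemma}

\begin{proof}
Let $H'\supseteq H$ be inverted by an involution $\theta'$. The element $x=\theta\theta'$ centralizes $H$ and is inverted by $\theta$, so $x\in H$ by maximality. Then $\theta=x\theta'$ inverts $H'$, whence $H'=H$.
\end{proof}

Let $Q$ be a maximal abelian subgroup of $A$ that is inverted by an involution $\theta$. Since $C(Q)=Q$, the elements inverting $Q$ form the coset $\Theta(Q)=\theta Q$, and all of them are involutions (compare \cite[Proposition 3]{CDM}). Conjugation by $q\in Q$ sends $\theta$ to $q^2\theta$. Therefore the equivalence classes of real gradings whose complexification is the fine grading defined by $Q$ correspond to the orbits of the normalizer of $Q$ on the finite set $\Theta(Q)/Q^{[2]}$. We call these \emph{the orbits for $Q$}.

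\section{Classification of gradings up to isomorphism}\label{se:root}

\subsection{Adapted homomorphisms}

Let $T$ be a maximal torus of $A^\circ$, with Lie algebra $\ft$, root system $\Phi$ and normalizer $N$ in $A$. Then $N/T=\Aut(\Phi)$. In a Chevalley basis with $\tau x_\alpha=-x_{-\alpha}$, an element of $N$ is a pair $(w,c)$ acting by $x_\alpha\mapsto c(\alpha)x_{w\alpha}$. Here $w\in\Aut(\Phi)$, and $c:\Phi\to\TT$ is arbitrary on the simple roots and determined on the others by the structure constants.

By a theorem of Borel and Serre \cite{BS}, the image of $D$ normalizes a maximal torus. We shall single out such a torus that is unique up to the centralizer of $\rho(D)$. Fix a chain $G=G_0\supseteq G_1\supseteq\dots\supseteq G_n=\{e\}$ with cyclic quotients. Let $D_i\subseteq X$ be the annihilator of $G_i$, and put $D_{n+1}=D$. Each $D_i$ is normal in $D$, and $D_i/D_{i-1}$ has a dense cyclic subgroup.

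\begin{definition}
A homomorphism $\rho:D\to N$ is \emph{adapted} if, for every $i$ and every root $\alpha$ whose $D_i$-orbit has sum zero, the stabilizer of $\alpha$ in $D_i$ acts nontrivially on $x_\alpha$.
\end{definition}

We need the following well-known consequence of \cite{BM}.

\begin{lemma}\label{le:BM}
Let $x$ be an automorphism of a compact Lie algebra $\mathfrak{k}$ that preserves an invariant inner product. The centralizer in $\mathfrak{k}$ of a maximal abelian subalgebra of $\mathfrak{k}^x$ is maximal abelian in $\mathfrak{k}$.
\end{lemma}

\begin{proof}
The fixed points of $x$ in this centralizer are central in it, so $x$ fixes no nonzero vector of its derived algebra. A nonzero semisimple Lie algebra has no such automorphism \cite{BM}.
\end{proof}

\subsection{The isomorphism theorem}

\begin{theorem}\label{th:root}
Every $G$-graded real form of $\fg$ is isomorphic to one defined by an adapted homomorphism $D\to N$. Two adapted homomorphisms define isomorphic graded algebras if and only if they are conjugate under $N$.
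\end{theorem}

\begin{proof}
Let $\rho:D\to A$ be arbitrary and put $\fu_i=\fu^{D_i}$. Call a maximal abelian subalgebra $\mathfrak{s}\subseteq\fu$ \emph{good} for $\rho$ if it is $D$-stable and $\mathfrak{s}^{D_i}$ is maximal abelian in $\fu_i$ for all $i$.

Good subalgebras exist. Choose a maximal abelian subalgebra $\mathfrak{s}_{n+1}$ of $\fu_{n+1}$, and recursively let $\mathfrak{s}_{i-1}$ be the centralizer of $\mathfrak{s}_i$ in $\fu_{i-1}$. As $\fu_i$ is the fixed subalgebra of a single automorphism of $\fu_{i-1}$, Lemma \ref{le:BM} shows that each $\mathfrak{s}_i$ is maximal abelian in $\fu_i$. Each is $D$-stable because the $D_i$ are normal. Hence $\mathfrak{s}_0$ is good.

Conversely, let $\mathfrak{s}$ be good. Then $\mathfrak{s}^{D_{i-1}}$ is maximal abelian in $\fu_{i-1}$ and lies in the centralizer of $\mathfrak{s}^{D_i}$, so it equals this centralizer by Lemma \ref{le:BM}. Thus $\mathfrak{s}$ is determined by $\mathfrak{s}^D$. The maximal tori of $C(\rho(D))$ are conjugate, and hence so are all good subalgebras, under the same group.

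Now let $\rho(D)\subseteq N$. A root vanishes on $\ft^{D_i}$ if and only if its $D_i$-orbit has sum zero. The span of the root vectors of an orbit contains a nonzero $D_i$-fixed vector if and only if the stabilizer of $\alpha$ fixes $x_\alpha$. So $\rho$ is adapted if and only if $\ft$ is good for $\rho$. This gives the first assertion.

If $\rho$ and $\rho'=a\rho a^{-1}$ are adapted, then $\ft$ and $a\ft$ are both good for $\rho'$. So $ba\in N$ for some $b\in C(\rho'(D))$. Proposition \ref{pr:dict} completes the proof.
\end{proof}

The parameters can be listed as follows. Choose a homomorphism $w:D/X^\circ\to\Aut(\Phi)$ and the restriction of $\rho$ to $X^\circ$, which is a homomorphism from $\ZZ\Phi$ to $G$ modulo torsion. The homomorphisms $\rho$ with these data, if any exist, form modulo $T$-conjugacy a torsor under the finite group $H^1(D/X^\circ,T)$. Being adapted is a property of the $T$-class, and the isomorphism classes of gradings are the $\Aut(\Phi)$-orbits of adapted $T$-classes. The real form is given by the pair $\theta=(w,c)$, and its Killing form has signature $-\tr w-\sum_{w\alpha=\alpha}c(\alpha)$. For trivial $G$, we recover the description of real forms by Vogan diagrams. Omitting $D_{n+1}$ gives a parametrization of the $G$-gradings on $\fg$ itself.

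\begin{remark}
On a fixed graded vector space, the semisimple graded Lie brackets form a semialgebraic set defined over $\mathbb{Q}$, with finitely many isomorphism classes by Theorem \ref{th:root}. By Tarski's transfer principle, the isomorphism classes over any real closed field are the same as over $\RR$.
\end{remark}

\section{Fine gradings on exceptional simple real Lie algebras}\label{se:fine}

From now on, $\fg$ is simple and exceptional, and $r\in\{6,7,8\}$ is the rank in type $E$. An involution in $A$ is determined up to conjugacy by its trace, which is minus the signature of the corresponding real form. The possible traces are
\begin{equation}\label{eq:list}
\begin{gathered}
G_2:\ 14,-2;\qquad F_4:\ 52,20,-4;\qquad E_6:\ 78,26,14,-2,-6;\\
E_7:\ 133,25,5,-7;\qquad E_8:\ 248,24,-8.
\end{gathered}
\end{equation}
The outer involutions of $E_6$ have traces $26$ and $-6$.

\begin{table}[ht]
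\footnotesize
\setlength{\tabcolsep}{2.6pt}
\begin{tabular}{ll|ccccc|cccc|ccc}
 & & \multicolumn{5}{c|}{$E_6$} & \multicolumn{4}{c|}{$E_7$} & \multicolumn{3}{c}{$E_8$}\\
Row & Universal group & $-78$&$-26$&$-14$&$2$&$6$ & $-133$&$-25$&$-5$&$7$ & $-248$&$-24$&$8$\\ \hline
C & $\ZZ^r$ & 0&0&0&0&1 & 0&0&0&1 & 0&0&1\\
N0 & $\ZZ_2^{r+1}$ & 1&0&1&1&1 & 1&1&1&2 & 1&1&2\\
N1 & $\ZZ\times\ZZ_2^{r-1}$ & 0&0&1&1&1 & 0&1&1&2 & 0&1&2\\
N2 & $\ZZ^2\times\ZZ_2^{r-3}$ & 0&0&1&1&1 & 0&1&1&2 & 0&1&2\\
M1 & $\ZZ_2^{r}$ & 1&1&1&1&1 & 1&1&2&1 & 1&1&2\\
M2 & $\ZZ\times\ZZ_2^{r-2}$ & 0&1&1&1&1 & 0&1&2&1 & 0&1&2\\
M3 & $\ZZ^4\times\ZZ_2^{r-5}$ & 0&0&0&1&1 & 0&0&1&1 & 0&1&1\\
M4 & $\ZZ^{r-4}\times\ZZ_2^3$ & 0&1&0&0&1 & 0&1&0&1 & &&\\
M5 & $\ZZ^2\times\ZZ_3^2$ & 0&0&0&1&0 & &&& & &&\\
M6 & $\ZZ_2^3\times\ZZ_3^2$ & 0&0&1&1&0 & &&& & &&\\
S & $\ZZ_4\times\ZZ_2^{r-2}$ & 0&1&1&2&2 & 0&2&2&4 & 0&2&3\\
U1 & $\ZZ_4^2\times\ZZ_2^3$ & &&&& & 0&1&2&2 & &&\\
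U2 & $\ZZ\times\ZZ_4^2\times\ZZ_2$ & &&&& & 0&0&1&1 & &&\\ \hline
 & Total & 2&4&7&10&10 & 2&9&13&18 & 2&8&15
\end{tabular}
\medskip
\caption{Numbers of equivalence classes of fine gradings. Real forms are labeled by signature. A blank means that the row does not occur for that type.}\label{tab}
\end{table}

\subsection{The complex classification}

The fine gradings on $\fg$ correspond to the maximal abelian subgroups of $A$. They are classified in \cite{EK13,DV16,DE17,Yu16}, and the models that we use can be found in \cite{EK13,DE14,DE16,AEK}.

Up to conjugacy, the maximal abelian subgroups are as follows. In type $E$, there is one for each row of Table \ref{tab} that occurs. In type $F_4$, there are those of rows C, M1 and M2, with universal groups $\ZZ^4$, $\ZZ_2^5$ and $\ZZ\times\ZZ_2^3$. In type $G_2$, there are the maximal torus and a group $\ZZ_2^3$. We call all of these the \emph{listed} subgroups. The remaining ones are:
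\begin{enumerate}
\item[(i)] The groups $\ZZ_3^3$ in $F_4$, $\ZZ_3^4$ in $E_6$, and $\ZZ_3^5$ and $\ZZ_5^3$ in $E_8$.
\item[(ii)] The groups $P'\times P$ acting on Tits' model $\Der\DD\oplus(\DD_0\otimes\mathbb{A}_0)\oplus\Der\mathbb{A}$ of $E_6$, $E_7$, $E_8$, where $\DD=\CC,\HH,\OO$ and $\mathbb{A}$ is the Albert algebra. Here $P'$ is a maximal torus of $\Aut\DD$ of positive dimension, or an elementary abelian $2$-group. The characters of $P\cong\ZZ_3^3$ that occur in $\mathbb{A}_0$, and those that occur in $\Der\mathbb{A}$, are exactly the nontrivial ones.
\item[(iii)] Four groups built from a group $R\cong\ZZ_4^3$ of automorphisms of the $56$-dimensional Brown algebra $\cB$, in which no character of $R$ is repeated.
\begin{itemize}
\item $R$ itself, acting on $\fe_6=\Der\cB$. It contains outer automorphisms, and each nontrivial character occurs once or twice.
\item $R\times\ZZ_2$, acting on $\fe_7=\fe_6\oplus\cB/\CC1$, with $\ZZ_2$ trivial on $\fe_6$.
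\item $R\times\ZZ_2^2$, acting on $\fe_8=\fe_6\oplus\CC^2\oplus\cB\oplus\cB\oplus\cB$. The group $\ZZ_2^2$ is trivial on $\fe_6\oplus\CC^2$ and acts by its three nontrivial characters on the copies of $\cB$.
\item $\TT\times R$ in $E_8$, where the derived algebra of $\fe_8^{\TT}$ is the above $\fe_7$.
\end{itemize}
\end{enumerate}
The isomorphism type of the group determines the conjugacy class, with one exception: in $E_6$, row N2 contains outer automorphisms and row M4 does not.

\begin{lemma}\label{le:recog}
Let $Q\subseteq A$ be a closed subgroup whose dual is the group of one of the rows N0, N1, N2, S, U1, U2. If $\fu^Q=\Lie Q$, then $Q$ is maximal abelian.
\end{lemma}

\begin{proof}
A maximal abelian subgroup $M\supseteq Q$ has $M^\circ=Q^\circ$, and $M/M^\circ$ contains $Q/Q^\circ$. By the list above, this forces $M=Q$.
\end{proof}

\subsection{Gradings without real forms}

\begin{proposition}\label{pr:nonreal}
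Every reversible subgroup of $A$ is contained in a conjugate of a listed subgroup. The groups in \textup{(i)--(iii)} are not reversible.
\end{proposition}

\begin{proof}
Let $H$ be inverted by an involution $\theta$. By Lemma \ref{le:BM}, the group $C(H)^\circ$ has a $\theta$-stable maximal torus $S$. Let $M\supseteq HS$ be maximal abelian, so that $M^\circ=S$. Then $H$ and $\theta$ act on $\mathfrak{l}=[\fg^S,\fg^S]$, and $\mathfrak{l}^H=0$. We show that $M$ is not in (i)--(iii). The second assertion then follows by taking $H=M$.

In case (i) we have $\mathfrak{l}=\fg$, and in case (ii) with $P'$ a torus we have $\mathfrak{l}=\fe_6$. In both cases $H$ acts on $\mathfrak{l}$ through a group of odd order. So $\tr(\theta|\mathfrak{l})=0$ by Lemma \ref{le:trace}(a), contrary to \eqref{eq:list}.

In case (ii) with $P'$ finite, $H$ fixes no nonzero vector of $\Der\mathbb{A}$, so $H^{[2]}=P$. Hence $\tr\theta$ is the trace of an involution of $\fg^P$, the complexification of $\Der\DD$. This is $0$ for $E_6$, is $3$ or $-1$ for $E_7$, and is $14$ or $-2$ for $E_8$. Again this contradicts \eqref{eq:list}.

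Consider case (iii). The involutions in $R^{[2]}$ other than $1$ lie in the simply connected group $E_6\subseteq E_7$, so they have trace $5$ on $\fe_7$. Hence $\fe_7^{R^{[2]}}$ has dimension $(133+35)/8=21$. The upper bounds $14$ for $\dim\fe_6^{R^{[2]}}$ and $8$ for $\dim\cB^{R^{[2]}}$ are therefore attained. Also, $H$ projects onto $R$, because it fixes no nonzero vector of $\fe_6$.

\emph{Suppose that $\mathfrak{l}=\fe_6$.} Then $H=R$, and we may take $\theta$ outer. Let $H'$ be the subgroup of inner automorphisms in $H$. Every $\theta h$ with $h\in H'$ is an outer involution whose trace is at most $14$, so this trace is $-6$. But $\dim\fg^{H'}\le2$, contrary to Lemma \ref{le:trace}(b).

\emph{Suppose that $\mathfrak{l}=\fe_7$,} which includes the case $M=\TT\times R$. The traces of the $\theta h$ on $\mathfrak{l}$ are at most $21$, so they equal $5$ or $-7$. Their mean is $0$, so the value $5$ occurs in proportion $7/12$. This is impossible, since $H$ acts through a $2$-group.

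\emph{Suppose that $\mathfrak{l}=\fe_8$.} Every element of order $2$ in $\widehat{M}$ lies in the support, so $H=M$. Each trace $t=\tr(\theta h)$ satisfies $(t+8)(t-24)\ge0$, and the mean of $t$ is $0$. So the mean of $t^2$ is at least $192$. On the other hand, the components with degree in $\widehat{M}_{[2]}$ have dimension at most $4$ and total dimension at most $14+2+24=40$. Lemma \ref{le:trace}(c) bounds the mean of $t^2$ by $160$, a contradiction.
\end{proof}

We now show that each listed subgroup $Q$ is reversible and find the orbits for it. For $Q=T$ (row C) there is one orbit, that of the Chevalley involution $\omega$, which gives the split form.

\subsection{Rows N0--N2: subgroups of the normalizer of a torus}\label{sse:N}

Let $j\in\{0,1,2\}$. Number the simple roots as in Bourbaki, and let $s=s_1\cdots s_j$ be the product of the reflections in the orthogonal roots $\alpha_1,\dots,\alpha_j$. The lattice $\ZZ\Phi$ is the direct sum of an $s$-fixed sublattice and the $j$ sublattices $\langle\alpha_i,\alpha_{i+2}\rangle$, $i\le j$. On the $i$-th of these, $s_i$ interchanges the basis vectors $\alpha_{i+2}$ and $\alpha_i+\alpha_{i+2}$, and the other reflection acts trivially. Hence
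\[
T^-:=\{t\in T\mid s(t)=t^{-1}\}\cong\TT^j\times\ZZ_2^{r-2j}.
\]
The annihilator of $T^-$ is $(1+s)\ZZ\Phi$. It contains no root, because the squared length of $(1+s)\lambda$ is $4(\lambda,\lambda)-2\sum_{i\le j}(\lambda,\alpha_i)^2\not\equiv2\pmod8$.

Let $n_i\in N$ be the standard lift of $s_i$, which commutes with $\omega$. Choose $t_i\in T_{[2]}$ with $\alpha_k(t_i)=(-1)^{\delta_{ik}}$. The elements $g_i=n_it_i$, $i\le j$, and $\omega$ are commuting involutions. Put
\[
\theta_0=g_1\cdots g_j,\qquad Q=T^-\times\langle\omega\theta_0\rangle.
\]
Since $\fu^{T^-}=\ft$ and $\omega\theta_0$ acts on $\ft$ as $-s$, we have $\fu^Q=\Lie Q$. By Lemma \ref{le:recog}, $Q$ is the subgroup of row N$j$. It is inverted by $\omega$, and
\[
\Theta(Q)=\omega T^-\sqcup\theta_0T^-.
\]

The first coset lies in one orbit. Indeed, let $v\in T$ with $v^2\in T^-$. Then $v$ conjugates $\omega$ to $v^2\omega$. It normalizes $Q$, because it multiplies $\omega\theta_0$ by $v\,s(v)$, an $s$-fixed element of square $1$.

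The second coset consists of all involutions in $N$ that act on $T$ as $s$. They are inner, and nontrivial if $j>0$. Every inner class allowed by this restriction occurs. This is clear for $j=0$. For $j>0$, a noncompact real form of inner type has real rank at least $2$, so it has two orthogonal noncompact roots. The Weyl group is transitive on orthogonal pairs of roots, and a Cayley transform gives the claim.

Two Cartan subalgebras of a semisimple real Lie algebra are conjugate if their split parts are conjugate under the complex adjoint group (see \cite{Su} and \cite[Chapter VII, \S8]{He}). Therefore two elements of $\theta_0T^-$ with the same trace are conjugate by some $n\in N$, which commutes with $s$ modulo $T$. Multiplying $n$ by an element of $T$, we can make it commute with $\omega$. This changes the resulting involution only by an element of $Q^\circ\subseteq Q^{[2]}$, and now $n$ normalizes $Q$. So the elements of $\theta_0T^-$ with a given trace lie in one orbit.

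For $r=6$ the split form is outer, and we are done. For $r=7,8$ we must separate the two sets that give the split form. The complexification of $\ft^s$ is a component of dimension $r-j\ge5$ whose degree has finite order. The first coset acts on it as $-1$ and the second as $+1$. So it suffices to show that no other such component has dimension greater than $4$.

Apart from the identity component, these are spanned by vectors in $\CC x_\alpha+\CC x_{-\alpha}$, at most one for each pair $\pm\alpha$ in the root system $\Phi^s$. This system has type $E_8$, $E_7$, $D_6$ or $D_4+A_1$. Suppose that $m\ge2$ pairs contribute to one component. Their roots are congruent modulo $(1+s)\ZZ\Phi$, so their inner products with any fixed $\gamma\in\Phi^s$ have the same parity. In particular, the pairs are mutually orthogonal. One of them lies outside the factor $A_1$, so for some $\gamma$ all these inner products are odd. Bessel's inequality gives $m/2\le(\gamma,\gamma)=2$, as required.

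\subsection{Rows M1--M6: the magic square}\label{sse:M}

Let $\DD$ be the real division composition algebra of dimension $2^k$, where $k=0,1,2,3$ for $F_4,E_6,E_7,E_8$. Let $\Delta_k\cong\ZZ_2^k$ be its group of automorphisms that are diagonal in the standard basis. The normalizer of $\Delta_k$ in $\Aut\DD$ induces all of $GL_k(\mathbb{F}_2)$. A nontrivial element of $\Delta_k$ has trace $-1$ on $\DD_0$ and $1-k$ on $\Der\DD$. In particular, there are two orbits for $\Delta_3\subseteq G_2$.

Vinberg's model \cite[Chapter 5, \S1]{OV} is $\fu=\Der\OO\oplus\Der\DD\oplus\mathfrak{sa}_3(\OO\otimes\DD)$, where the last summand consists of traceless skew-hermitian matrices. As a module for $\Aut\OO\times\Aut\DD\times SO(3)$, this summand is
\begin{equation}\label{eq:Vinberg}
\big(\mathbf{3}\otimes(\RR\oplus\OO_0\otimes\DD_0)\big)\oplus\big(\mathbf{5}\otimes(\OO_0\oplus\DD_0)\big),
\end{equation}
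where $\mathbf{3}$ and $\mathbf{5}$ are the irreducible $SO(3)$-modules of these dimensions. Row M1 is $\Delta_3\times\Delta_k\times V$, with $V\subseteq SO(3)$ the diagonal subgroup. Row M2 is $\Delta_3\times\Delta_k\times SO(2)$.

Let $\epsilon=\diag(1,-1,-1)$, which inverts $SO(2)$, and fix $1\ne a\in\Delta_3$ and $1\ne b\in\Delta_k$. From \eqref{eq:Vinberg} we obtain the following traces:
\[
\begin{array}{c|rrrr}
 &(1,1,\epsilon)&(a,1,\epsilon)&(1,b,\epsilon)&(a,b,\epsilon)\\ \hline
F_4&20&-4&&\\
E_6&14&-2&26&-6\\
E_7&5&5&25&-7\\
E_8&-8&24&24&-8
\end{array}
\]
In row M2, every orbit contains one of these elements.

The same is true in row M1, apart from the orbit of the identity. To see this, it suffices to connect $(a',b',1)\ne1$ with $(a',b',\epsilon)$. Choose a basis element $x$ of $\OO$ or $\DD$ that $(a',b')$ negates, and put $\xi=\diag(x,-x,0)$ and $t=\exp(\frac{\pi}{2}\ad\xi)$. Computing in $\mathfrak{sa}_3(\RR+\RR x)\cong\su(3)$, we find $t^2=\diag(-1,-1,1)\in V$. Each $q\in Q$ fixes or negates $\xi$, and accordingly $tqt^{-1}$ is $q$ or $t^2q$. So $t$ normalizes $Q$ and sends $(a',b',1)$ to $(a',b',t^2)$. The normalizer of $V$ in $SO(3)$ conjugates $t^2$ to $\epsilon$.

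For $E_8$, the flip of $\OO\otimes\OO$ merges the two middle columns. No other columns merge. Indeed, by \eqref{eq:Vinberg}, the components of largest dimension are those whose degree is a nontrivial character of $\Delta_3$, or of either copy of $\Delta_3$ if $k=3$. The element $(1,1,\epsilon)$ acts trivially on all of them, while $(a,1,\epsilon)$ and $(a,b,\epsilon)$ do not.

For the remaining rows we use Tits' model $\Der\DD'\oplus(\DD'_0\otimes\cJ_0)\oplus\Der\cJ$, with $\cJ=H_3(\DD'')$ and $\{\DD',\DD''\}=\{\OO,\DD\}$. The subgroups are $Q'\times Q''\subseteq\Aut\DD'\times\Aut\cJ$, as follows.
\begin{itemize}
\item M3: $\DD''=\OO$, $Q'=\Delta_k$, and $Q''$ is a maximal torus.
\item M4: $\DD'=\OO$, $Q'=\Delta_3$, and $Q''$ is a maximal torus.
\item M5 and M6: $\DD'=\OO$, $\DD''=\CC$, $Q'$ is a maximal torus or $\Delta_3$, respectively, and $Q''$ is the Pauli group $\Pi\cong\ZZ_3^2$ in $PU(3)$.
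\end{itemize}
In each case $Q''$ consists of squares and is inverted by an involution $\phi\in\Aut\cJ$. For a torus, $\phi$ is a Chevalley involution. It has trace $2$ on $\cJ_0$, and its trace on $\Der\cJ$ is minus the rank. For $\Pi$, we take conjugation by a transposition matrix, which has trace $0$ on both $\cJ_0$ and $\Der\cJ$.

So in row M5 there is one orbit, of trace $-2$. In the other rows, every orbit contains $(1,\phi)$ or $(a,\phi)$, for a fixed $1\ne a\in Q'$. The respective traces are $(-2,-6)$, $(5,-7)$ and $(24,-8)$ in row M3, $(26,-6)$ and $(25,-7)$ in row M4, and $(14,-2)$ in row M6. Thus there are exactly two orbits in each case.

\subsection{Row S: a self-dual code and its shadow}\label{sse:S}

The group $\mathrm{Spin}(16)$ acts on the compact algebra $\fe_8$, which is the sum of $\so(16)$ and a half-spin module. Let $z$ be the image of $-1$. For an even subset $J\subseteq\{1,\dots,16\}$, let $v_J$ be the corresponding product of Clifford generators. Then
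\begin{equation}\label{eq:Cliff}
v_Iv_J=(-1)^{|I\cap J|}v_Jv_I,\qquad v_J^2=(-1)^{|J|/2}.
\end{equation}
The kernel of the action is generated by one of $\pm v_{\{1,\dots,16\}}$.

Divide the $16$ points into $8$ ordered pairs, and the pairs into a left and a right block of four. A subset of a block has kind $\sE$ or $\sO$ if it is a union of an even or odd number of pairs. It has kind $\sT$ or $\sT'$ if it meets each pair once and contains an even or odd number of second points. Under symmetric difference the kinds form a Klein group with identity $\sE$. Two such subsets have odd intersection exactly when their kinds are different from each other and from $\sE$. Define $\cC$ and $\cC'$ to consist of the subsets whose left and right parts have the following kinds:
\[
\cC:\ (\sE,\sE),\ (\sT,\sO),\ (\sO,\sT),\ (\sT',\sT');\qquad
\cC':\ (\sE,\sT'),\ (\sT',\sE),\ (\sO,\sO),\ (\sT,\sT).
\]
Then $\cC$ is a self-dual binary code. It has no words of weight $2$, and its words of weight $4$ are the unions of two pairs in one block. The coset $\cC'$ is its \emph{shadow} in the sense of \cite{CS}: we have $|I\cap J|\equiv|J|/2\pmod2$ for $I\in\cC'$ and $J\in\cC$. By \eqref{eq:Cliff}, the elements $\pm v_J$, $J\in\cC$, form an abelian group, and each $v_I$, $I\in\cC'$, is an involution inverting it.

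Regard each pair as a complex line. For $r=8,7,6$, let $I_*$ be the union of the first $0,2,3$ pairs of the left block. Take for $\fu$ the centralizer in $\fe_8$ of the special unitary algebra of $\RR^{I_*}$. It has type $E_r$, and
\[
\fu^z=\so(n)\oplus\fc,\qquad\text{where}\quad (n,\fc)=(16,0),\ (12,\su(2)),\ (10,\RR).
\]
For $J\in\cC\cup\cC'$, the element $v_J$ acts on $\RR^{I_*}$ by a unitary or antiunitary map, so it preserves $\fu$. If it acts trivially on $\so(n)$, then $J$ or its complement is a union of an even number of pairs in $I_*$. In that case one of $\pm v_J$ acts trivially on $\fu$.

Let $Q$ be the image of $\{\pm v_J\mid J\in\cC\}$ in $A$. We see that $Q/\langle z\rangle\cong\ZZ_2^{r-1}$ and $Q^{[2]}=\langle z\rangle$. Also $\fu^Q=0$, since $\cC$ has no words of weight $2$. By Lemma \ref{le:recog}, $Q$ is the subgroup of row S. The set $\Theta(Q)/Q^{[2]}$ is $\cC'$ modulo complementation and modulo even unions of pairs in $I_*$. We record that
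\begin{equation}\label{eq:faithful}
(Q\cup\Theta(Q))/\langle z\rangle\ \text{ acts faithfully on $\so(n)$, by diagonal matrices.}
\end{equation}

The following unitary maps lift to elements that preserve $\fu$ and normalize $Q$:
\begin{itemize}
\item multiplication by $i$ on an even number of pairs in a block;
\item the permutations of the pairs within the blocks that preserve $I_*$;
\item for $r=8$, the interchange of the blocks.
\end{itemize}
Maps of the first sort are transitive on the subsets of a block of kind $\sT$, and on those of kind $\sT'$. A part of kind $\sE$ or $\sO$ matters only through its kind and its number of pairs outside $I_*$. Allowing for complementation, it follows that the orbit of $v_I$ is determined by the kinds of $I$ and by the number $m=\min(|I\setminus I_*|,\,n-|I\setminus I_*|)$. The possible values of $m$ are:
\[
\begin{array}{c|c|c|c}
 & r=6 & r=7 & r=8\\ \hline
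(\sE,\sT') & 4 & 4,\,6 & 4,\,8\\
(\sT',\sE) & 1,\,5 & 2,\,6 & \text{same orbits as above}\\
(\sO,\sO) & 2,\,4 & 2,\,4,\,6 & 4,\,8\\
(\sT,\sT) & 5 & 6 & 8
\end{array}
\]
By Lemma \ref{le:trace}(a), $\tr v_I=\frac12\big((n-2m)^2-n\big)+\tr(v_I|\fc)$. The last term is $\pm1$ for $r=6$, and $3$ or $-1$ for $r=7$. Comparing with \eqref{eq:list}, we get:
\begin{itemize}
\item for $r=6$, traces $26,14,-2,-6$ when $m=1,2,4,5$;
\item for $r=7$, traces $25,5,-7$ when $m=2,4,6$;
\item for $r=8$, traces $24,-8$ when $m=4,8$.
\end{itemize}

It remains to separate entries with the same trace. The normalizer of $Q$ fixes $z$, so it permutes the components in $\fg^z$. Two elements $v_iv_j$ and $v_kv_l$ have the same degree if and only if $\{i,j\}+\{k,l\}\in\cC$. Hence these components have dimension at most $2$, with two possible exceptions. The rotations of the right pairs span a component of dimension $4$. The span of the rotations of the left pairs meets $\fg$ in a component of dimension $r-4$.

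On each of these two components, $v_I$ acts as $+1$ if the corresponding part of $I$ has kind $\sE$ or $\sO$, and as $-1$ otherwise. So the right sign is an invariant of the orbit for $r=6$, both signs are invariants for $r=7$, and their unordered pair is an invariant for $r=8$. Together with the trace, these separate all entries.

\subsection{Rows U1 and U2: Pauli gradings in $E_7$}\label{sse:U}

Write $\fg=\mathfrak{sl}_8\oplus\bigwedge^4\CC^8$, so that $SU(8)/\mu_4\subseteq A$. The scalar $\zeta=e^{\pi i/4}$ is an involution of trace $-7$, and $C(\zeta)^\circ=SU(8)/\mu_4$. Write $\CC^8=\CC^4\otimes\CC^2$. On a basis $f_k$, $k\in\ZZ_4$, define
\[
\sx f_k=i^kf_k,\qquad \sy f_k=f_{k+1},\qquad \sw f_k=f_{-k}.
\]
Let $\sfp=\diag(1,-1)$, and let $\sfq$ interchange the basis vectors of $\CC^2$. Let $Q$ be generated by $\zeta$, $\sx\otimes1$ and $\sy\otimes1$, together with $1\otimes\sfp$ and $1\otimes\sfq$ in row U1, or with the circle $1\otimes\diag(t,t^{-1})$ in row U2. All commutators lie in $\mu_4$, so $Q$ is abelian, and Lemma \ref{le:recog} applies. The group $Q$ is inverted by $\sw\otimes1$ in row U1 and by $\sw\otimes\sfq$ in row U2.

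The image in $PU(8)$ of an element of $\Theta(Q)$ is represented by a matrix $g$ with $g^2=1$ and trace $4$ or $0$. Its two lifts $g$ and $\zeta g$ have traces on $\fg$ equal to $15\mp10$ in the first case and $-1\pm6$ in the second. The matrix $\sw\sx^a\sy^b$ has nonzero trace only if $a$ and $b$ are even. So the first case occurs only for the class of $\sw\otimes1$ in row U1.

In row U2, there are four classes in $PU(8)$, namely those of $\sw\sx^a\sy^b\otimes\sfq$ with $a,b\in\{0,1\}$. The block matrices $\diag(\sx,1)$ and $\diag(\sy,1)$, scaled to determinant $1$, normalize $Q$ and permute these classes transitively. Hence there are two orbits, of traces $5$ and $-7$.

In row U1, the image of $Q$ in $PU(8)$ is a Pauli group $\bar{Q}\cong\ZZ_4^2\times\ZZ_2^2$. An irreducible projective representation of a finite abelian group is determined by its commutator form. So the normalizer of $\bar{Q}$ induces all automorphisms that preserve this form. It fixes the class of $\sw\otimes1$, and hence acts on the $16$ classes in $PU(8)$ as it does on $\bar{Q}/\bar{Q}^{[2]}$. There are three orbits there: the identity, the $3$ classes of elements of order $2$, and the $12$ classes of elements of order $4$.

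Thus $\Theta(Q)/Q^{[2]}$ splits into six sets, each contained in an orbit, with traces
\[
(25,\,5),\qquad(5,\,-7),\qquad(5,\,-7).
\]
The class of $\theta_1=\zeta\sw\otimes1$ is the only one of trace $25$, so it is fixed by the whole normalizer of $Q$. The first four sets lie in $\theta_1Q_{[2]}$ and the last two do not. So the only possible merging is between $\theta_1\zeta$ and $\theta_1y$, where $y=\zeta\otimes\sfp$.

This merging does occur. The involution $y$ has trace $-7$, so it is conjugate to $\zeta$. It commutes with the preimage of $Q$ in $SU(8)/\mu_2$, a subgroup of the simply connected group $E_7$. Centralizers of elements in a simply connected compact group are connected, so $Q\subseteq C(y)^\circ$. Now $Q/\langle y\rangle\cong\ZZ_4^2\times\ZZ_2^2$ fixes no nonzero vector of $\fu^y\cong\su(8)$, so it is again a Pauli group. Such a subgroup of $PU(8)$ is unique up to conjugacy. Hence some element normalizing $Q$ sends $y$ to $\zeta$. There are therefore five orbits, of traces $25,5,5,-7,-7$.

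\subsection{The classification theorem}

\begin{theorem}\label{th:fine}
Let $\cL$ be a real form of an exceptional simple complex Lie algebra. A grading on $\cL$ is fine if and only if its complexification is fine. A fine grading on $\fg$ has a real form if and only if its subgroup is listed. In type $E$, the fine gradings on $\cL$ are, up to equivalence, exactly those constructed in Subsections \ref{sse:N}--\ref{sse:U} and, on the split form, the Cartan grading. Their numbers are given in Table \ref{tab}.
\end{theorem}

\begin{proof}
Let $(H,\theta)$ define a fine real grading. By Proposition \ref{pr:nonreal}, $H$ lies in a conjugate $Q$ of a listed subgroup. We have shown that $Q$ is reversible, so $H=Q$ by Lemma \ref{le:key}. Conversely, a real grading with fine complexification is clearly fine. The remaining assertions follow from Proposition \ref{pr:nonreal} and the orbits found above.
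\end{proof}

For $G_2$ and $F_4$, Subsection \ref{sse:M} recovers the classification in \cite{CDM}.

\begin{remark}\label{rem:DG}
For $\fe_{6,-26}$, we obtain the four universal groups of \cite{DG16}. For $\fe_{6,-14}$, we obtain the six of \cite{DG18} and also $\ZZ_4\times\ZZ_2^4$, which is excluded there. It arises from $v_I$, where $I$ consists of the first pair of each block.

Here is an independent check. According to the table in \cite{DG18}, this grading has $48$ components of dimension $1$, $13$ of dimension $2$ and one of dimension $4$. Those whose degree has order $2$ have total dimension $46$. Hence $\sum\sigma(g)^2\le84$. Half of the elements of $\Theta(Q)$ are inner. If none had trace $14$, all the inner ones would have trace $-2$. As the mean trace is $0$, a quarter of the outer ones would have trace $26$. The mean square of the trace would then be $100$, contradicting Lemma \ref{le:trace}(c).
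\end{remark}

\section{Arbitrary gradings on exceptional simple real Lie algebras}\label{se:iso}

\subsection{Admissible homomorphisms}

We use a real version of the canonical refinement of \cite{EK23}. Let $\Gamma$ be a fine grading on $\cL$, given by $(Q,\theta)$, with universal group $U=\widehat{Q}$. Let $U_t$ be the torsion subgroup, and let $\pi:U\to\Lambda=U/U_t$ be the projection.

\begin{definition}
A homomorphism $\alpha:U\to G$ is \emph{admissible} if the Killing form is negative definite on $\cL_u$ for all $u\ne e$ in $U_t\cap\ker\alpha$. We then write $\Gamma_\alpha^*$ for the $(G\times\Lambda)$-grading induced by $(\alpha,\pi)$.
\end{definition}

\begin{lemma}\label{le:adm}
Every $G$-grading on $\cL$ is of the form ${}^\alpha\Gamma$, with $\Gamma$ fine and $\alpha$ admissible. Two such gradings, ${}^\alpha\Gamma$ and ${}^{\alpha'}\Gamma'$, are isomorphic if and only if there is an identification $\Lambda\cong\Lambda'$ that makes $\Gamma_\alpha^*$ and $\Gamma'^*_{\alpha'}$ isomorphic.
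\end{lemma}

\begin{proof}
Let $\rho$ define ${}^\alpha\Gamma$. The fixed subalgebra of $\rho(X)Q^\circ$ is the sum of the $\fg_u$ with $u\in U_t\cap\ker\alpha$, and $\fg_e$ is the complexification of $\Lie Q$. So $\alpha$ is admissible if and only if $Q^\circ$ is maximal among the $\theta$-inverted tori in $C(\rho(X))$.

Given any $\rho$, choose such a torus $S$ and a maximal $\theta$-inverted subgroup $Q\supseteq\rho(X)S$. Then $Q^\circ=S$, which proves the first assertion. The second follows because these tori are all conjugate under $C(\rho(D))$; see \cite[Chapter V, \S6]{He}.
\end{proof}

The support of $\Gamma^*_\alpha$ generates a group $G^*$ with torsion subgroup $\alpha(U_t)$. Let $X^*=\widehat{G^*}$, let $\rho:X^*\rtimes\langle\iota\rangle\to A$ be the corresponding homomorphism, and put
\[
E=X^*_{[2]}\times\langle\iota\rangle.
\]

\subsection{The isomorphism criterion}

We use the following theorem of Yu \cite[\S\S4--8]{Yu13}.
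\begin{quote}
Two homomorphisms from an elementary abelian $2$-group to $A$ are conjugate if they have the same character on $\fg$ and, in type $E_7$, each Klein four-subgroup has isomorphic fixed subalgebras under both.
\end{quote}
The extra condition in type $E_7$ only serves to distinguish the Klein groups with fixed subalgebra $D_4+3A_1$ from those with fixed subalgebra $A_5+\CC^2$.

\begin{theorem}\label{th:iso}
Let $\cL$ be a real form of an exceptional simple complex Lie algebra. Let $\Gamma$ and $\Gamma'$ be fine gradings on $\cL$, and let $\alpha$ and $\alpha'$ be admissible homomorphisms to $G$. Assume that $\alpha(U_t)$ does not contain $\ZZ_4^2$, which is automatic outside type $E_7$. Then ${}^\alpha\Gamma$ and ${}^{\alpha'}\Gamma'$ are isomorphic if and only if, for some identification $\Lambda\cong\Lambda'$, the following conditions hold.
\begin{enumerate}
\item[(a)] $\Gamma_\alpha^*$ and $\Gamma'^*_{\alpha'}$ have the same multiplicity and signature functions.
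\item[(b)] If $\cL$ has type $E_7$ and $\alpha(U_t)$ has no element of order $4$, then each Klein four-subgroup of $E$ has isomorphic fixed subalgebras for the two gradings.
\item[(c)] If $\alpha(U_t)$ has an element of order $4$, then the two graded subalgebras $\bigoplus_{g\in G_{[2]}}\cL_g$ are isomorphic.
\end{enumerate}
\end{theorem}

In case (c), the proof shows that the subalgebra is a real form of $\so_{16}$, $\so_{12}\oplus\mathfrak{sl}_2$ or $\so_{10}\oplus\CC$, so that this condition is decided by \cite{BKR}.

\begin{proof}
Necessity follows from Lemma \ref{le:adm}. Conversely, by (a) the two refinements have the same group $G^*$, and by \eqref{eq:trace} their homomorphisms $\rho$ and $\rho'$ have the same character. We must show that $\rho$ and $\rho'$ are conjugate. Put $H=\rho(X^*)$, so that $H^\circ=Q^\circ$. By Theorem \ref{th:fine} there are three cases.

\emph{Case 1: $\alpha(U_t)$ is an elementary $2$-group.} By Yu's theorem we may assume that $\rho=\rho'$ on $E$. The torus $S=H^\circ$ is maximal among the $\theta$-inverted tori in $C(H_{[2]})$. Indeed, a larger one would centralize $SH_{[2]}=H$, contrary to admissibility. The same holds for $\rho'$. After conjugating $\rho'$ by an element of $C(\rho(E))$, we may therefore assume that $\rho'=\psi\circ\rho$ on $(X^*)^\circ$, where $\psi\in\Aut(S)$ is trivial on $S_{[2]}$.

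As $\psi$ preserves the multiset of weights of $S$, it induces an isometry of $\Lambda$ for the Killing form. This isometry has finite order and is congruent to $1$ modulo $2$, so $\psi^2=1$. Hence $(1\pm\psi)/2$ split the lattice $\Lambda$ into two orthogonal summands.

By the models in Section \ref{se:fine}, outside row N2 the lattice $\Lambda$ either has rank at most $1$ or is the root lattice of $E_r$, $F_4$, $C_3$, $A_2$ or $G_2$. These lattices are indecomposable, so $\psi=\pm1$. The value $-1$ is induced by $\theta\in C(\rho(E))$, and we are done.

In row N2, we have $\psi\in\{\pm1,\pm s_1\}$. The element $g_1$ of Subsection \ref{sse:N} induces $s_1$ on $S$ and commutes with $\omega$ and with $Q_{[2]}$. Since $\theta$ is $S$-conjugate to an element of $\omega Q_{[2]}$, some $S$-conjugate of $g_1$ centralizes $\rho(E)$. So $\psi$ is again induced by an element of $C(\rho(E))$.

\emph{Case 2: $\alpha(U_t)$ has an element of order $3$.} Then $\Gamma$ and $\Gamma'$ both belong to row M5 or both to row M6. Every nontrivial character of $\Pi$ occurs in $\Der\cJ$, so admissibility gives $\Pi\subseteq H$, and similarly for $\rho'$. The normalizer of $\Pi$ in $\Aut\cJ$ induces all of $GL_2(\mathbb{F}_3)$.

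In row M6, we may therefore assume that $\rho$ and $\rho'$ have the same component in $\Aut\cJ$, adjusting the image of $\iota$ by conjugation in $\Pi$. Their components in $\Delta_3$ have the same kernel, as the traces show. Hence these are conjugate under $GL_3(\mathbb{F}_2)$.

In row M5, we have $H=Q=Q^{[2]}$. So it suffices to show that an automorphism $\psi$ of $U=\Lambda\times\widehat{\Pi}$ that preserves multiplicities is induced by the normalizer of $Q$. Using $W(G_2)\times GL_2(\mathbb{F}_3)$, we may assume that $\psi(\lambda,x)=(\lambda,f(\lambda)x)$ for a homomorphism $f:\Lambda\to\widehat{\Pi}$. The group $\Pi$ acts trivially on the long root spaces of $G_2$, so $f$ kills the long roots. This leaves eight nontrivial possibilities for $f$, permuted transitively by $GL_2(\mathbb{F}_3)$. One of them is realized in the model
\[
\fg=\mathfrak{sl}_3^{\oplus3}\oplus(\CC^3\otimes M_3(\CC))\oplus(\CC^3\otimes M_3(\CC))^*
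\]
by the element of $SU(3)^3$ that multiplies $M_3(\CC)=\cJ\otimes\CC$ on the left by a Pauli matrix.

\emph{Case 3: $\alpha(U_t)$ has an element of order $4$.} Then $\Gamma$ belongs to row S, U1 or U2. We first reduce to row S.

In row U2, a nontrivial element of $U_t^{[2]}$ is the degree of both $\mathsf{v}\otimes1$ and $\mathsf{v}\otimes\sfp$, for some $\mathsf{v}\in\{\sx^2,\sy^2,\sx^2\sy^2\}$. The involution $\theta$ acts on these two vectors with opposite signs. So an admissible $\alpha$ is injective on $U_t^{[2]}$, and $\alpha(U_t)\supseteq\ZZ_4^2$. This case is excluded.

In row U1, $\alpha$ must kill a nontrivial element of $U^{[2]}$. By symmetry we may take it to be the degree of $\sx^2\otimes1$. Then $H$ lies in the group $H_1$ generated by $\zeta$, $\sx\otimes1$, $\sy^2\otimes1$, $1\otimes\sfp$ and $1\otimes\sfq$. By admissibility $\theta$ fixes $\sx^2\otimes1$, so $\theta\in(\sw\otimes1)H_1$. Let $\gamma\in A$ be the involution that acts on $SU(8)/\mu_4$ by complex conjugation. Then $\gamma(\sw\otimes1)$ is an involution commuting with $H_1$ and $\theta$. Together with $H_1$, it generates a $\theta$-inverted group isomorphic to $\ZZ_4\times\ZZ_2^5$. A maximal $\theta$-inverted subgroup containing this group is finite by admissibility, so it belongs to row S.

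We may thus assume that $\rho$ and $\rho'$ both take values in the group $Q\cup\Theta(Q)$ of Subsection \ref{sse:S}. Both are injective and send the nontrivial square $z_0\in X^*$ to $z$. The subalgebra in (c) is the real form of $\fg^z$. By (c) and Proposition \ref{pr:dict}, the two actions on $\so(n)\oplus\fc$ are conjugate by an element of $PO(n)$, times an element of $SO(3)$ if $r=7$. A coordinate reflection commutes with both actions, so this element can be taken in the identity component. It then lifts to $C(z)^\circ$.

After this conjugation, $\rho'(d)=\chi(d)\rho(d)$ for all $d$, where $\chi(d)$ centralizes $\fu^z$ and $\chi(z_0)=1$. For $r=7,8$, this means that $\chi(d)\in\langle z\rangle$.

For $r=6$, $\chi(d)$ lies in the circle $\exp\fc$. On the subgroup that acts trivially on $\fc$, the map $\chi$ is a homomorphism. It factors through an elementary $2$-group, so its values there lie in $\langle z\rangle$. If some $d$ acts on $\fc$ as $-1$, conjugation by an element of the circle makes $\chi(d)=1$.

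In all cases, then, $\chi$ is a homomorphism to $\langle z\rangle$ that kills $z_0$. By \eqref{eq:faithful}, it is a product of characters by which the group acts on elements $v_iv_j\in\so(n)$. Conjugation by $v_iv_j\in\mathrm{Spin}(n)$ multiplies $\rho$ by exactly this character. Hence $\rho$ and $\rho'$ are conjugate.
\end{proof}

The gradings omitted from Theorem \ref{th:iso} are coarsenings of the seven fine gradings in rows U1 and U2. Theorem \ref{th:root} classifies them, but we have not obtained a criterion of the above kind for them.

\end{document}
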